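\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools}
\usepackage{thm-restate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\EP}{\mathrm{EP}}
\newcommand{\ind}{\mathrm{ind}}

\title{Entropy pair realization on groups\\ and in strictly ergodic subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that on every countably infinite group there is a subshift in CPE class $\alpha$ for every countable ordinal $\alpha \geq 1$. For amenable groups this was conjectured by Salo. On countably infinite amenable groups, we further realize every odd class by a minimal and uniquely ergodic subshift, so every countable ordinal is the entropy rank of such a subshift. No minimal system has a limit ordinal as its class. Both constructions start from a closed relation on a compact zero-dimensional space. The first turns the relation into the intersection graph of a continuous family of subshifts. The second labels the sites of a configuration by points of the space, and allows only changes of label along the relation to generate entropy.
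\end{abstract}

\section{Introduction}

A dynamical system has \emph{completely positive entropy} (CPE) if its only zero-entropy factor is the trivial one \cite{Bl92}. By a theorem of Blanchard \cite{Bl93}, extended to amenable groups in \cite{KeLi07}, this happens exactly when the entropy pairs generate the full relation as a closed equivalence relation. Barbieri and Garc\'ia-Ramos \cite{BaGa21} sort CPE systems by the number of steps that this generation takes. See \cite{GaLi24} for a survey of the area.

\begin{definition}
A \emph{graph} is a pair $(K,E)$, where $K$ is a nonempty compact metrizable zero-dimensional space and $E \subset K^2$ is closed, symmetric and reflexive. For any closed symmetric reflexive relation $E$ on a space $K$, let $E^{(1)} = E$. Let $E^{(\beta+1)}$ be the transitive closure of $E^{(\beta)}$ for odd $\beta$ and its topological closure for even $\beta$, and take unions at limit ordinals. We say $E$ has \emph{rank} $\alpha$ if $\alpha$ is the least ordinal with $E^{(\alpha)} = K^2$.
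\end{definition}

Here $\lambda+n$, for $\lambda$ zero or a limit ordinal and $n \in \N$, has the parity of $n$. A system $X$ is in \emph{CPE class} $\alpha$ if the relation $\EP(X)$, consisting of the entropy pairs and the diagonal, has rank $\alpha$. We define $\EP(X)$ through the independence density of Kerr and Li. This gives the usual entropy pairs on amenable groups, and the orbit IE-pairs of \cite{KeLi13} in general. The \emph{entropy rank} of Darji and Garc\'ia-Ramos \cite{DaGa21} counts only the closed relations in the process, so a system in class $\lambda+2n+1$ has entropy rank $\lambda+n$.

All countable classes are shown to be nonempty in \cite{BaGa21}. Salo \cite{Sa19} realizes them by $\Z$-subshifts, and conjectures that subshifts realize them on every countable amenable group (which must of course be infinite). Westrick \cite{We19} realizes the computable classes by $\Z^2$-SFTs. Our first result proves Salo's conjecture, and does not use amenability.

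\begin{restatable}{theorem}{allgroups}
\label{thm:AllGroups}
Let $G$ be a countably infinite group and $\alpha \geq 1$ a countable ordinal. Then some $G$-subshift is in CPE class $\alpha$.
\end{restatable}

This follows from a realization lemma that applies to every graph. In particular, the ``odd condition'' of \cite{Sa19} has no counterpart here.

\begin{restatable}{lemma}{families}
\label{lem:Families}
Let $G$ be a countably infinite group and $(K,E)$ a graph. There are $G$-subshifts $X_k$, $k \in K$, each containing a point that lies in none of the others, whose union $X$ is a subshift satisfying
\[ \EP(X) = \bigcup_{k \in K} X_k^2 \quad\mbox{and}\quad \EP(X)^{(\beta)} = \bigcup_{(k,l) \in E^{(\beta)}} X_k \times X_l \quad\mbox{for all } \beta \geq 2. \]
\end{restatable}

Chaining together systems in which all pairs are entropy pairs is the method of \cite{Bl92,BaGa21}. Writing the digits of $k$ on sparser and sparser sets is the Toeplitz coding used in \cite{Sa19}. We replace its arithmetic progressions by maximal separated sets, a standard kind of marker (see e.g.\ \cite{GaJaSe16}).

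These examples, like the high-rank examples of \cite{BaGa21,Sa19}, owe their rank to having many subsystems. It is natural to ask whether this is necessary. Topologically mixing Cantor systems of unbounded rank are constructed in \cite{DaGa21}. Song and Ye \cite{SoYe09} give a minimal CPE system outside class $1$, but as noted in \cite{BaGa21} its class is at most $3$. We know of no earlier minimal system in a class above $3$, even for $G = \Z$ and without expansivity. Our main result is the following.

\begin{restatable}{theorem}{main}
\label{thm:Main}
Let $G$ be a countably infinite amenable group and $\alpha$ an odd countable ordinal. Then some minimal and uniquely ergodic $G$-subshift is in CPE class $\alpha$. In particular, every countable ordinal is the entropy rank of a minimal and uniquely ergodic CPE $G$-subshift.
\end{restatable}

Call a graph $(K,E)$ \emph{good} if the pairs in $E$ that consist of isolated points of $K$ are dense in $E$. The theorem is a combination of two lemmas.

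\begin{restatable}{lemma}{goodgraphs}
\label{lem:GoodGraphs}
Every odd countable ordinal is the rank of a good graph.
\end{restatable}

\begin{restatable}{lemma}{strictly}
\label{lem:Strictly}
Let $G$ be a countably infinite amenable group and $(K,E)$ a good graph. There is a minimal and uniquely ergodic $G$-subshift $X$ on four symbols such that $\EP(X)^{(\beta)} = X^2$ implies $E^{(\beta)} = K^2$ for all $\beta$, and the converse holds for odd $\beta$.
\end{restatable}

The idea is that every site of a configuration has a label in $K$, whose digits are parities of bits stored further and further away. Up to a step along $E$, the labels are dictated by a zero-entropy system, and this keeps the rank high. To keep it from being too high, we maintain a way of turning one configuration into another by changing one label at a time, in the spirit of Pavlov's chain exchangeability \cite{Pa14}. Snapshots of this process are planted at rare positions, in pairs, with a free choice between the two members of a pair. This makes them recur and makes them entropy pairs. Modifications on rare sets are also how Glasner and Weiss \cite{GlWe94} obtain strictly ergodic models in class $1$. The difficulty in our setting is that later processes have to pass through the planted snapshots without creating new small patterns. They do so by running backwards the process that produced the snapshot.

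Some restriction on $\alpha$ is needed in Theorem~\ref{thm:Main}.

\begin{restatable}{proposition}{nolimit}
\label{prop:NoLimit}
The CPE class of a minimal system is never a countable limit ordinal.
\end{restatable}

The main theorem of \cite{DaGa21} is that the mixing CPE maps of the Cantor space do not form a Borel set. We obtain the same for minimal maps.

\begin{restatable}{corollary}{notborel}
\label{cor:NotBorel}
In the space of continuous self-maps of the Cantor space, neither the minimal CPE maps nor the strictly ergodic CPE maps form a Borel set.
\end{restatable}

Thus the entropy ranks of minimal subshifts on amenable groups are completely determined. For the finer hierarchy of CPE classes, one case is left open: we do not know which even successor ordinals are classes of minimal systems.

\section{Definitions}

Throughout, $G$ is a countably infinite group with identity $e$, and $0 \in \N$. A \emph{system} is a nonempty compact metrizable space with an action of $G$ by homeomorphisms. It is \emph{strictly ergodic} if it is minimal and has exactly one invariant probability measure. For a finite set $A$, the group acts on \emph{configurations} $x \in A^G$ by $(gx)_h = x_{g^{-1}h}$, and a \emph{subshift} is a subsystem of $A^G$. We call elements of $G$ \emph{sites}. For finite $F \subset G$, write $\lang_F(X) = \{x|_F \;|\; x \in X\}$ for the set of \emph{$F$-patterns} of $X$, and $[u]$ for the cylinder of $u \in A^F$. The pattern $u$ \emph{occurs in $x$ at $g$} if $g^{-1}x \in [u]$. It then occupies the \emph{window} $gF$.

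Let $X$ be a system. A finite set $J \subset G$ is \emph{independent} for a pair of sets $(U,V)$ if for every $J' \subset J$ there is $x \in X$ with $g^{-1}x \in U$ for $g \in J'$ and $g^{-1}x \in V$ for $g \in J \setminus J'$. Subsets and left translates of independent sets are independent. Let $\ind_X(U,V)$ be the largest $q$ such that every finite $W \subset G$ has an independent subset of size at least $q|W|$. The relation $\EP(X)$ consists of the diagonal and the pairs $(x,y)$ such that $\ind_X(U,V) > 0$ for all neighborhoods $U \ni x$, $V \ni y$. It is closed, symmetric and $G$-invariant.

If $G$ is amenable, the off-diagonal part of $\EP(X)$ is the set of entropy pairs. Moreover, $X$ has positive entropy if and only if $\ind_X(U,V) > 0$ for some disjoint closed sets $U,V$ \cite{KeLi07,KeLi13}. Our F\o lner sets $W$ satisfy $|Wg \setminus W| = o(|W|)$ for each $g$. Every system of an amenable group has an invariant measure, so a uniquely ergodic system whose measure has full support is minimal. If $\mu$ is the only invariant measure and $U$ is clopen, then $|\{g \in W \;|\; g^{-1}x \in U\}|/|W| \to \mu(U)$ along F\o lner sets, uniformly in $x$.

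Finally, transfinite induction shows that for a continuous map $f$,
\begin{equation}
\label{eq:Hom}
(f \times f)(E) \subset E' \implies (f \times f)(E^{(\beta)}) \subset E'^{(\beta)} \mbox{ for all } \beta.
\end{equation}

\section{The proofs}

\subsection{Good graphs of arbitrary odd rank}

As in \cite{Sa19,DaGa21}, the computation comes down to a Cantor--Bendixson rank. We fill the gaps of an ordinal with copies of $\Z$ to make the graph good.

\goodgraphs*

\begin{proof}
A single point gives rank $1$. Let $\gamma \geq 0$ be a countable ordinal, and let $C \subset [0,1]$ be a closed set of order type $\omega^\gamma+1$ containing $0$ and $1$. Write $C_\delta$ for its Cantor--Bendixson derivatives. The set $C_\delta \cap (0,1)$ is infinite for $\delta < \gamma$ and empty for $\delta = \gamma$.

In each component $(a,b)$ of $[0,1] \setminus C$, choose an increasing $\Z$-indexed sequence with limits $a$ and $b$. Let $K$ be the union of $C$ and these sequences. Let $E$ consist of the diagonal and the pairs of consecutive terms of a sequence, in either order. Then $K$ is compact and countable, and the added points are isolated and dense. The off-diagonal pairs of $E$ accumulate only on the diagonal. Thus $(K,E)$ is a good graph.

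Let $R_\delta \subset K^2$ be the closed relation ``no point of $C_\delta$ lies strictly between the two points''. We claim that the odd stages after $E^{(1)}$ are $R_0,R_1,\ldots,R_\delta,\ldots$, in order. The nontrivial classes of $E^{(2)}$ are the sequences, so $E^{(3)} = R_0$.

Suppose the claim holds below $\delta > 0$, and let $R$ be the next even stage. If $\delta$ is a successor, $R$ consists of the pairs with finitely many points of $C_{\delta-1}$ between them. If $\delta$ is a limit, $R = \bigcup_{\epsilon<\delta} R_\epsilon$. In both cases $R \subset R_\delta$, and $R$ contains every pair $s<t$ such that $K \cap (s,t)$ lies in a compact set disjoint from $C_\delta$. Given a pair $s<t$ in $R_\delta$, move each endpoint that is a limit point of $K \cap (s,t)$ slightly inwards within $K$. The resulting pair is in $R$. Hence $\overline{R} = R_\delta$, proving the claim.

Now $R_\gamma = K^2$, while the preceding even stage does not relate $0$ and $1$. So the rank is the $\gamma$th odd ordinal in the list $3,5,\ldots,\omega+1,\ldots$, counting from zero.
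\end{proof}

\subsection{Partial sequences as subshifts}

We think of $s \in \{0,1,*\}^\N$ as a binary sequence that is unspecified at the stars. Two such sequences are \emph{consistent} if they agree wherever both are specified.

\begin{lemma}
\label{lem:Codes}
There are $G$-subshifts $Y_s \subset (\{0,1\}^3)^G$, for $s \in \{0,1,*\}^\N$, with the following properties.
\begin{enumerate}
\item The set $\{(s,x) \;|\; x \in Y_s\}$ is closed.
\item $Y_s \cap Y_{s'} \neq \emptyset$ if and only if $s$ and $s'$ are consistent. Some point of $Y_s$ lies in $Y_{s'}$ only if every star of $s$ is a star of $s'$.
\item If $s$ has infinitely many stars, then each pattern of $Y_s$ is a pattern of $Y_{s'}$ for all $s'$ close enough to $s$.
\item If $s$ has infinitely many stars, then $\EP(Y_s) = Y_s^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose finite symmetric sets $N_0,D_1,N_1,D_2,\ldots$ containing $e$, in this order, as follows. The set $N_n$ contains a left translate of $D_1 \cdots D_n$ that avoids $e$ (the empty product is $\{e\}$). The set $D_{n+1}$ contains $N_n^2$, and the $D_n$ increase to $G$. A set is \emph{$D$-separated} if $g^{-1}h \notin D$ for any two distinct elements $g,h$ of it.

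A \emph{marking} is a sequence $S = (S_n)_{n \in \N}$ where $S_0 = G$ and $S_n$ is a maximal $D_n$-separated subset of $S_{n-1}$. The markings form a compact invariant set, and any finite initial part can be continued. The \emph{level} of $g$ is $\sup\{n \;|\; g \in S_n\}$. At most one site has infinite level. By maximality, $S_n$ meets every left translate of $D_1 \cdots D_n$. Therefore, for all $g \in G$,
\begin{equation}
\label{eq:Near}
gN_n \mbox{ meets } S_n \setminus \{g\}, \mbox{ and contains at most one site of } S_{n+1}.
\end{equation}
In particular $gN_n$ contains a site of level $n$ whenever $g \in S_{n+1}$, so every finite level has infinitely many sites.

An \emph{$s$-code} of $S$ is a configuration whose symbol $(a,b,c)$ at each site $h$ obeys the following rules. We have $a=1$ if and only if $h \in S_1$. If $h$ has finite level $n$, then $b=1$ if and only if $hN_n$ meets $S_{n+2}$, and $c = s_n$ unless $s_n = *$. Given $S$ and $s$, these rules constrain each site separately. Let $Y_s$ be the set of $s$-codes of all markings. The rules are closed conditions on $(s,S,x)$, which gives the first property.

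A code determines its marking. Indeed, it shows $S_1$ directly. By \eqref{eq:Near}, a site $g \in S_{n+1}$ is in $S_{n+2}$ if and only if some $h \in gN_n \cap (S_n \setminus S_{n+1})$ has $b=1$, so $S_n$ and $S_{n+1}$ determine $S_{n+2}$. The second property follows. For its second part, take a code that uses both values of $c$ on every level $n$ with $s_n = *$.

Now suppose $s$ has infinitely many stars and $u \in \lang_F(Y_s)$. We claim $u$ comes from a marking in which all sites of $F$ have finite level. Suppose that in the given marking $g \in F$ has infinite level. Take $n \geq 1$ with $s_n = *$ exceeding the other levels in $F$ by at least $2$, and keep $S_0,\ldots,S_n$. Choose a new $S_{n+1}$ containing some $h \in gN_n \cap S_n \setminus \{g\}$. Then $g$ has level $n$, and $h$ is the only site of $S_{n+1}$ in $gN_n$. We can put $h$ in $S_{n+2}$, or keep it out by the same device, so we can give $g$ either value of $b$. Its value of $c$ is free, and the rules at the other sites of $F$ are unchanged. This proves the claim.

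For such a marking, the rules on $F$ depend only on $s_0,\ldots,s_m$ and on $S_1,\ldots,S_m$ restricted to $F'$, for some $m \geq 1$ and some finite $F' \supset F$. This gives the third property.

For the fourth, take $m$ and $F'$ that work for two patterns $u,v \in \lang_F(Y_s)$. Put $M_m = F'$, $M_{i-1} = M_iD_i$ and $M = M_0D_m$. Suppose the sets $jM$, $j \in J$, are disjoint, and markings $S^j$ are given. We build a marking $S$ such that $S_i$ agrees with $S^j_i$ on $jM_i$ for all $j \in J$ and $i \leq m$. If this holds for $i-1$, then $\bigcup_j (S^j_i \cap jM_{i-1})$ is a $D_i$-separated subset of $S_{i-1}$. Extend it to a maximal one, $S_i$. By the maximality of $S^j_i$, no site of $jM_i$ can be added, so the induction continues.

Taking the $S^j$ to be translates of the markings for $u$ and $v$, we see that $J$ is independent for $([u],[v])$. Every finite $W$ contains such a $J$ with $|J| \geq |W|/|M|^2$, so $\ind_{Y_s}([u],[v]) > 0$.
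\end{proof}

\subsection{Graphs as entropy pairs}

\families*

\begin{proof}
List the pairs $(O_n,O_n')$ of possibly empty clopen subsets of $K$ with $(O_n \times O_n') \cap E = \emptyset$, each infinitely often. By reflexivity $O_n \cap O'_n = \emptyset$. Let $s(k)_n$ be $0$ if $k \in O_n$, $1$ if $k \in O_n'$, and $*$ otherwise. Then $k \mapsto s(k)$ is continuous, and every $s(k)$ has infinitely many stars. Put $X_k = Y_{s(k)}$. By Lemma~\ref{lem:Codes}(1), the union $X$ is a subshift.

Since $E$ is closed and symmetric, $s(k)$ and $s(l)$ are consistent exactly when $(k,l) \in E$. Thus
\begin{equation}
\label{eq:Meet}
X_k \cap X_l \neq \emptyset \iff (k,l) \in E.
\end{equation}
If $l \neq k$, a pair $(O,\emptyset)$ with $l \in O$ and $k \notin O$ gives a star of $s(k)$ that is not a star of $s(l)$. So the point of $X_k$ given by Lemma~\ref{lem:Codes}(2) lies in no other $X_l$.

We have $X_k^2 \subset \EP(X)$ by Lemma~\ref{lem:Codes}(4). Conversely, let $(x,y) \in \EP(X)$ with $x \neq y$. Since $G$ is infinite, any neighborhoods of $x$ and $y$ have an independent set of size two. So some orbit meets both neighborhoods, and hence so does some $X_k$. By compactness and Lemma~\ref{lem:Codes}(1), some $X_k$ contains both $x$ and $y$.

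For $R \subset K^2$, write $\widehat{R} = \bigcup_{(k,l) \in R} X_k \times X_l$. By \eqref{eq:Meet}, the transitive closure of $\EP(X)$ is $\widehat{E^{(2)}}$, and $R \mapsto \widehat{R}$ commutes with transitive closure on relations containing $E$. It commutes with topological closure by Lemma~\ref{lem:Codes}(1) and (3), and it commutes with unions. The formula for $\beta \geq 2$ follows by induction.
\end{proof}

\subsection{Three facts about amenable groups}

From here to the end of Section~\ref{sec:Limit}, $G$ is amenable. We first fix the system that drives the construction.

\begin{lemma}
\label{lem:Base}
There are free actions of $G$ on Cantor spaces $Z$ and $B$, and a clopen set $P \subset B$, such that $\Omega = Z \times B$ is strictly ergodic, $Z$ has zero entropy, and $\ind_B(P,B \setminus P) > 0$.
\end{lemma}

\begin{proof}
By the Jewett--Krieger theorem for amenable groups \cite{FrHu18,We25}, every essentially free ergodic probability-preserving action is isomorphic to a strictly ergodic free action on a Cantor space. There is a free zero-dimensional system with zero entropy \cite[Theorem~6.1]{DoHuZh19}. Let $Z$ be a model of one of its ergodic measures, and $B$ a model of a nontrivial Bernoulli shift. Bernoulli shifts are disjoint from zero-entropy actions \cite{GlThWe00}, so the product measure is the only invariant measure on $\Omega$. It has full support. By the variational principle, $Z$ has zero entropy and $B$ has positive entropy, and the latter gives $P$.
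\end{proof}

Write $\nu$ for the invariant measure of $Z$. Next we need an order in which to visit the sites. Orders of this kind are built from tilings in \cite{DoOpWiZh21}.

\begin{lemma}
\label{lem:Order}
There is an enumeration $e = g_0,g_1,g_2,\ldots$ of $G$, with initial segments $I_t = \{g_0,\ldots,g_{t-1}\}$, that has the following property. For every finite $D \subset G$ and $\varepsilon > 0$ there is a nonempty finite $W \subset G$ such that, for all $t \in \N$ and $a \in G$, the set $gD$ meets both $I_{t+1}$ and $G \setminus I_t$ for at most $\varepsilon|W|$ sites $g \in aW$.
\end{lemma}

\begin{proof}
Let finite sets $L_1 \subset L_2 \subset \cdots$ exhaust $G$. By \cite[Theorem~5.2]{DoHuZh19}, there are partitions $\mathcal{T}_n$ of $G$, each into left translates of finitely many finite sets and each refining the next, such that every tile $T \in \mathcal{T}_n$ has at most $4^{-n}|T|$ sites $g$ with $gL_n \not\subset T$. Call these sites \emph{$n$-bad}. A tile of $\mathcal{T}_m$ contains a site that is not $n$-bad for any $n \leq m$. Translate the partitions to move this site to $e$, and pass to a subsequential limit as $m \to \infty$. We may thus assume that $e$ is never bad, so the tiles containing $e$ exhaust $G$. Enumerating these tiles in turn, subtile by subtile, we obtain an enumeration starting at $e$ in which every tile is an interval.

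Suppose $D \subset L_n$ and $gD$ meets both $I_{t+1}$ and $G \setminus I_t$. Then $g$ is $n$-bad, or its $\mathcal{T}_n$-tile meets both sets and so contains $g_t$. For a sufficiently invariant $W$, the tiles meeting $aW$ have total size at most $2|W|$. The number of sites in question is then at most $2 \cdot 4^{-n}|W| + \max_{T \in \mathcal{T}_n}|T|$. Choose first $n$ and then $W$ large.
\end{proof}

\begin{lemma}
\label{lem:Support}
Let $H$ be a uniquely ergodic subshift whose measure has support $Y$, and let $U,V$ be clopen. If $\ind_Y(U,V) = 0$, then $\ind_H(U,V) = 0$.
\end{lemma}

\begin{proof}
Suppose $q = \ind_H(U,V) > 0$. Choose a nonempty finite $F$ none of whose subsets of size at least $q|F|/2$ is independent in $Y$. Let $O$ be the set of points realizing some assignment of $U$ and $V$ to a subset of $F$ that no point of $Y$ realizes. It is clopen and has measure zero.

Let $W$ be a F\o lner set with $|WF^{-1}| \leq \frac32|W|$, and let $J \subset W$ be independent in $H$ with $|J| \geq q|W|$. Since $\sum_{g \in WF^{-1}} |J \cap gF| = |J||F|$, at least $q|W|/4$ sites $g$ satisfy $|J \cap gF| \geq q|F|/2$. Select at least $q|W|/(4|F|^2)$ of them with disjoint windows $gF$. On each selected $J \cap gF$, choose an assignment not realized in $Y$. By independence, a single $x \in H$ realizes all of them, and then $g^{-1}x \in O$ for every selected $g$. This contradicts the uniform convergence of the frequency of $O$ to zero.
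\end{proof}

\subsection{Labels, chains and schemes}

Fix a good graph $(K,E)$, and view $K$ as a closed set of binary sequences $k = k_1k_2\cdots$. A word \emph{identifies} $k$ if $k$ is the only point of $K$ beginning with it. Fix an isolated point $o \in K$. Our alphabet is $A = \{\circ,\bullet\} \times \Z/2\Z$: each site carries a \emph{bit}, and may carry a \emph{head} $\bullet$.

Suppose finite sets $T_1,\ldots,T_r \subset G$ are given. The \emph{word} of a configuration at $g$ is $w_1 \cdots w_r$, where $w_j$ is the sum of the bits in $gT_j$. A site is \emph{settled} in two cases: if it has no head, when its \emph{label} is $o$, and if it has a head and a prefix of its word identifies some $k$, when its label is $k$. A settled site stays settled, with the same label, when more sets $T_j$ are appended. A configuration is settled if all its sites are. Two configurations are \emph{compatible} if both are settled and their labels at each site form a pair in $E$. Call a finite set $F$ \emph{large} if it is symmetric and contains $e$ and $T_1,\ldots,T_r$. The head, word and label at $g$ are then determined by the window $gF$.

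A \emph{fan} at the site $a$ is a map $\pi : K \to A^G$ such that $\pi(k)$ depends only on $k_1 \cdots k_r$, and has a head at $a$ with this word. A \emph{chain} is a sequence
\[ (x_0,\pi_1,x_1,\ldots,\pi_m,x_m) \]
of settled configurations $x_i$, called \emph{nodes}, and fans $\pi_i$ at specified sites $a_i$. We require that every site other than $a_i$ is settled, with the same label, in $x_{i-1}$, in $x_i$ and in all the $\pi_i(k)$. The \emph{configurations on} the chain are the $x_i$ and the $\pi_i(k)$. The chain is \emph{supported in} $S$ if $S$ contains the $a_i$ and all these configurations agree outside $S$. Chains can be translated, reversed and concatenated. They can also be stopped at any settled configuration on them, since a settled $\pi_i(k)$ can serve as the node after $\pi_i$.

We will often use the following \emph{pasting} operation. Let $F$ be large, let a chain be supported in $S$, and let $x$ be a settled configuration that agrees with its first node on $SF^2$. In every configuration on the chain, replace the part outside $S$ by that of $x$. A window $gF$ either misses $S$, and then shows the same pattern as $x$, or lies in $SF^2$, and then is unchanged. So the result is a chain starting at $x$, all of whose $F$-patterns occur in $x$ or on the original chain.

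\begin{definition}
Fix $\omega_0 \in Z \times P$ and $\omega_1 \in Z \times (B \setminus P)$. A \emph{scheme} with $r$ digits consists of finite sets $T_1,\ldots,T_r$, a continuous equivariant map $\phi : \Omega \to A^G$, a finite symmetric set $D \ni e$, continuous maps $\Phi_t : \Omega^2 \to A^G$ for $t \in \N$, and for all $t,\omega,\omega'$ a chain $\psi_t(\omega,\omega')$ from $\Phi_t(\omega,\omega')$ to $\Phi_{t+1}(\omega,\omega')$ that is supported in $g_tD$ and has at least one fan. We require:
\begin{enumerate}
\item[(S1)] $\Phi_t(\omega,\omega')_g$ equals $\phi(\omega)_g$ if $gD \cap I_t = \emptyset$, and equals $\phi(\omega')_g$ if $gD \subset I_t$.
\item[(S2)] Changing the $B$-coordinates of $\omega$ and $\omega'$ changes $\Phi_t(\omega,\omega')$ into a compatible configuration.
\item[(S3)] $\Phi_1(\omega_0,\omega_1)$ is obtained from $\phi(\omega_0)$ by flipping the bit at $e$, and has the same labels.
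\end{enumerate}
The sequence $(\psi_t(\omega,\omega'))_{t \in \N}$ is a \emph{sweep}. The \emph{hull} $H$ of the scheme is the smallest subshift containing all configurations on all sweeps.
\end{definition}

Thus a sweep starts from $\Phi_0(\omega,\omega') = \phi(\omega)$ and gradually turns it into $\phi(\omega')$. The chains need not depend continuously on $\omega$ and $\omega'$.

There is an \emph{initial scheme} with $r=0$ and $D = \{e\}$. Let $\phi(z,b)$ have no heads, and have bit $1$ at $g$ exactly when $g^{-1}b \in P$. Let $\Phi_t$ be defined by (S1). Let $\psi_t$ have a single constant fan, whose value is $\Phi_t(\omega,\omega')$ with a head added at $g_t$.

\begin{lemma}
\label{lem:Hull}
The hull of a scheme is uniquely ergodic, and its measure has support $\phi(\Omega)$.
\end{lemma}

\begin{proof}
Let $F$ be finite, and let $O$ be the clopen set of configurations whose restriction to $F$ is not in $\lang_F(\phi(\Omega))$. If $x$ is on $\psi_t(\omega,\omega')$, then it agrees with $\phi(\omega)$ or with $\phi(\omega')$ on $gF$, unless $gFD$ meets both $I_{t+1}$ and $G \setminus I_t$. So by Lemma~\ref{lem:Order}, for every $\varepsilon > 0$ there is $W$ such that each translate $y$ of each such $x$ has $g^{-1}y \in O$ for at most $\varepsilon|W|$ sites $g \in W$. This passes to all $y \in H$, so $O$ is null for every invariant measure on $H$. Thus all these measures are carried by $\phi(\Omega)$, which is strictly ergodic as a factor of $\Omega$.
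\end{proof}

\subsection{Two operations on schemes}

Let $F \subset G$ and $\Lambda \subset \Omega$ be finite, and let $N \in \N$. The chains $\psi_t(\omega,\omega')$ with $t<N$ and $\omega,\omega' \in \Lambda$ are called \emph{tracked}. A new scheme, whose parts we mark with primes, is \emph{$(F,\Lambda,N)$-close} to a given one if
\begin{itemize}
\item its list of sets $T_j$ extends or equals the old list, and $\lang_F(H') \subset \lang_F(H)$;
\item each tracked chain has the same length and the same fan sites in both schemes, and corresponding configurations on it agree on $F$.
\end{itemize}
This relation is transitive, and becomes stronger as the parameters grow. In the next two proofs we may therefore assume that $F$ is large, $\omega_0,\omega_1 \in \Lambda$ and $N \geq 1$.

\begin{lemma}
\label{lem:Digit}
For any scheme and any $F,\Lambda,N$, there is an $(F,\Lambda,N)$-close scheme with one more digit and the same map $\phi$.
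\end{lemma}

\begin{proof}
Let $u = \phi(\omega_0)|_{F^2}$. By Lemma~\ref{lem:Hull}, $[u]$ has positive measure for the only invariant measure of $H$, so every orbit in $H$ meets $[u]$. By compactness, there is a finite $W$ such that in every $x \in H$, the pattern $u$ occurs at some site of every left translate of $W$. After translating $W$, we may assume that $WF^2 \cap D = \emptyset$ and that $g_tW \cap F = \emptyset$ for $t<N$. Put $T_{r+1} = DW$.

For each chain $\psi_t(\omega,\omega')$, choose a site $h \in g_tW$ at which $u$ occurs in its first node. Since $hF^2$ misses $g_tD$, the pattern $u$ occurs at $h$ in every configuration on the chain. If $\pi$ is a fan of the chain, at the site $a \in g_tD$, then $h \in aT_{r+1}$ and $h \notin aF$. Define $\pi'(k)$ from $\pi(k)$ by flipping the bit at $h$ if this is needed to make the $(r+1)$th digit at $a$ equal to $k_{r+1}$. The first $r$ digits at $a$ are unaffected, so $\pi'$ is a fan with $r+1$ digits.

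Every window $gF$ containing $h$ lies in $hF^2$, where a flipped configuration agrees with $h\Phi_1(\omega_0,\omega_1)$. By (S3), the flip creates no $F$-pattern outside $\lang_F(H)$, and leaves all sites other than $a$ settled with their old labels. Keep all nodes, and enlarge $D$ to contain $W \cup W^{-1}$. This is the required scheme, since $h \notin F$ for the tracked chains.
\end{proof}

\begin{lemma}
\label{lem:Plant}
For any scheme, any $F,\Lambda,N$ and any $\varepsilon>0$, there are an $(F,\Lambda,N)$-close scheme with the same sets $T_j$, and nonempty clopen sets $C_1,\ldots,C_p \subset Z$, such that:
\begin{enumerate}
\item If $x,y$ are compatible configurations on one sweep of the old scheme, then for some $j$, $\phi'$ maps $C_j \times P$ into $[x|_F]$ and $C_j \times (B \setminus P)$ into $[y|_F]$.
\item For $z$ outside a set of $\nu$-measure less than $\varepsilon$, we have $\phi'(z,b)_e = \phi(z,b)_e$ for all $b$.
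\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The patches.} Choose pairs $(x_j^0,x_j^1)$, $1 \leq j \leq p$, of the kind considered in the first item, representing all of the finitely many possible pairs of restrictions to $F$. Say the $j$th pair is on a sweep starting from $\phi(\eta_j)$. Stopping this sweep gives chains from $\phi(\eta_j)$ to $x_j^0$ and to $x_j^1$. Let $S \supset F$ be a finite set supporting all $2p$ chains. Choose $\tau$ with $SF^2D \subset I_\tau$, and put $Q = I_\tau D$.

For any $\omega \in \Omega$, the configuration $\Phi_\tau(\omega,\eta_j)$ agrees with $\phi(\eta_j)$ on $SF^2$. So we can follow the sweep from $\phi(\omega)$ to $\Phi_\tau(\omega,\eta_j)$, and then paste the chain leading to $x_j^i$. We obtain a chain $\theta_j^i(\omega)$, supported in $Q$, with all $F$-patterns in $\lang_F(H)$. Its last node $\Theta_j^i(\omega)$ equals $x_j^i$ on $SF^2$ and $\Phi_\tau(\omega,\eta_j)$ outside $S$. In particular $\Theta_j^i$ is continuous. Every window $gF$ lies in one of these two regions, so by (S2) and the compatibility of $x_j^0$ and $x_j^1$,
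\begin{equation}
\label{eq:Compatible}
\Theta_j^i(z,b) \mbox{ and } \Theta_j^{i'}(z,b') \mbox{ are compatible for all } i,i',z,b,b'.
\end{equation}

\emph{Their positions.} Let $M \supset QF^2D$ be finite and symmetric. Given a clopen set $C \subset Z$, call $c \in G$ a \emph{center} of $\omega = (z,b)$ if $c^{-1}z \in C$. The action on $Z$ is free, so $\nu$ has no atoms. Taking for $C$ a small neighborhood of a point outside a suitable finite set, we can ensure that
\begin{itemize}
\item $gC \cap C = \emptyset$ for $g \in M^2 \setminus \{e\}$, so the sets $cM$ are disjoint as $c$ ranges over the centers of any one $\omega$;
\item $cM$ misses $F \cup I_N$ whenever $c$ is a center of some $\omega \in \Lambda$;
\item $|Q|\nu(C) < \varepsilon$.
\end{itemize}
Partition $C$ into nonempty clopen sets $C_1,\ldots,C_p$. For $\omega = (z,b) \in C_j \times B$, put $\theta(\omega) = \theta_j^i(\omega)$ and $\Theta(\omega) = \Theta_j^i(\omega)$, where $i=0$ if $b \in P$ and $i=1$ otherwise. The \emph{patch} of $\omega$ at a center $c$ is the restriction of $c\Theta(c^{-1}\omega)$ to $cQ$. The chain $c\theta(c^{-1}\omega)$ leads from $\phi(\omega)$ to the configuration obtained by writing this patch on $\phi(\omega)$.

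\emph{The new maps.} Let $\phi'(\omega)$ be $\phi(\omega)$ with all patches of $\omega$ written on it. This map is continuous and equivariant. The first item of the lemma holds because $e$ is a center when $z \in C$. The second holds because $e$ is covered by a patch only when $z \in Q^{-1}C$.

Let $\Phi'_t(\omega,\omega')$ be $\Phi_t(\omega,\omega')$ with the following patches written on it: those of $\omega$ with $cM \cap I_t = \emptyset$, and those of $\omega'$ with $cM \subset I_t$. The sets $cM$ involved are pairwise disjoint. By (S1), $\Phi_t(\omega,\omega')$ agrees on $cQF^2$ with $\phi(\omega)$ in the first case and with $\phi(\omega')$ in the second. Hence every window $gF$ of $\Phi'_t(\omega,\omega')$ either misses the patches and agrees with $\Phi_t(\omega,\omega')$, or meets exactly one patch and agrees with the corresponding configuration $c\Theta(c^{-1}\omega)$ or $c\Theta(c^{-1}\omega')$. So $\Phi'_t(\omega,\omega')$ is settled and has its $F$-patterns in $\lang_F(H)$. The same holds if some of the patches are omitted.

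The maps $\Phi'_t$ are continuous. The positions of the patches and their indices $j$ depend only on $t$ and the $Z$-coordinates, so (S2) follows window by window from the old (S2) and \eqref{eq:Compatible}. Put $D' = M^2$, which contains $D$. If a patch at $c$ covers $g$, then $cM \subset gD'$, and (S1) follows.

\emph{The new chains.} We go from $\Phi'_t(\omega,\omega')$ to $\Phi'_{t+1}(\omega,\omega')$ by up to three pastings.
\begin{enumerate}
\item[(a)] If $\omega$ has a center $c$ with $cM \cap I_{t+1} = \{g_t\}$, remove its patch by pasting the reverse of $c\theta(c^{-1}\omega)$. There is at most one such $c$. The current node agrees with $c\Theta(c^{-1}\omega)$ on $cQF^2$, as pasting requires.
\item[(b)] Paste $\psi_t(\omega,\omega')$. Every remaining patch has $g_t \notin cM$, and so misses $g_tDF^2$. Thus the current node agrees with $\Phi_t(\omega,\omega')$ on this set. We arrive at $\Phi_{t+1}(\omega,\omega')$ with the remaining patches written on it.
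\item[(c)] If $\omega'$ has a center $c$ with $cM \setminus I_t = \{g_t\}$, add its patch by pasting $c\theta(c^{-1}\omega')$. Again there is at most one such $c$. Since $cM \subset I_{t+1}$, no patch that is present meets $cM$, and the current node agrees with $\phi(\omega')$ on $cQF^2$.
\end{enumerate}
The concatenation $\psi'_t(\omega,\omega')$ ends at $\Phi'_{t+1}(\omega,\omega')$ and is supported in $g_tD'$. Pasting creates no new $F$-patterns, so $\lang_F(H') \subset \lang_F(H)$.

For a tracked chain, steps (a) and (c) do not occur. The new chain is just the old one with all patches of $\omega$ written on it, and these miss $F$. This proves closeness. It also shows that $\Phi'_1(\omega_0,\omega_1)$ differs from $\phi'(\omega_0)$ exactly in the bit at $e$. No window $gF$ containing $e$ meets a patch of $\omega_0$, because $e \notin cM$. So the labels agree by the old (S3), and (S3) holds for the new scheme.
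\end{proof}

\subsection{Good graphs in strictly ergodic subshifts}
\label{sec:Limit}

\strictly*

\begin{proof}
We will construct a sequence of schemes, and with it an infinite list $T_1,T_2,\ldots$. Let $\rho$ be the retraction of the binary sequences onto $K$ that copies digits one at a time, changing a digit only when the output would otherwise cease to be a prefix of a point of $K$. Define a continuous map $f : A^G \to K$ as follows. If $x$ has a head at $e$, apply $\rho$ to its infinite word at $e$. Otherwise let $f(x) = o$. If $e$ is settled in $x$, then $f(x)$ is its label. For a word $v$, let $U_v$ be the clopen set of $x$ such that $f(x)$ begins with $v$. This set is known as soon as $T_1,\ldots,T_{|v|}$ are. Call words $v,w$ \emph{distant} if no $(k,l) \in E$ has $k$ beginning with $v$ and $l$ beginning with $w$.

For every scheme with $r$ digits and all distant $v,w$ of length at most $r$,
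\begin{equation}
\label{eq:Distant}
\ind_H(U_v,U_w) = 0.
\end{equation}
Indeed, by (S2) with $t=0$, the projections of $\phi^{-1}(U_v)$ and $\phi^{-1}(U_w)$ to $Z$ are disjoint closed sets. A set independent for $(U_v,U_w)$ in $\phi(\Omega)$ is independent for these projections in $Z$. Since $Z$ has zero entropy, $\ind_{\phi(\Omega)}(U_v,U_w) = 0$, and Lemmas~\ref{lem:Support} and~\ref{lem:Hull} give \eqref{eq:Distant}.

\emph{The construction.} Scheme $1$ is the initial scheme. Suppose scheme $n$ is given, with $r_n$ digits, map $\phi_n$, set $D_n$ and hull $H_n$, and let $\mu_n$ be the invariant measure of $H_n$. Choose a finite $W_n \supset F_{n-1} \cup I_n$, where $F_0 = \emptyset$. Let $X_n$ be the subshift of configurations all of whose $W_n$-patterns are in $\lang_{W_n}(H_n)$. As $W_n$ grows, $X_n$ decreases to $H_n$. By compactness and \eqref{eq:Distant}, we can therefore arrange:
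\begin{enumerate}
\item[(i)] All invariant measures on $X_n$ are within $1/n$ of $\mu_n$, in a fixed weak$^*$ metric. Also $\ind_{X_n}(U_v,U_w) < 1/n$ for all distant $v,w$ of length at most $r_n$.
\end{enumerate}
Next choose $\Lambda_n$, $N_n$ and $F_n \supset W_n$, at least as large as the previous parameters, so that:
\begin{enumerate}
\item[(ii)] Every pattern in $\lang_{W_n}(H_n)$ occurs, in a window contained in $F_n$, in a configuration on a tracked chain.
\item[(iii)] Every pattern in $\lang_{W_n}(\phi_n(\Omega))$ is $\phi_n(\omega)|_{W_n}$ for some $\omega \in \Lambda_n$, and $W_nD_n \subset I_{N_n}$.
\item[(iv)] For every fan site $a$ of a tracked chain, $F_n$ contains $a$ and $aT_1,\ldots,aT_{r_n}$.
\end{enumerate}

Apply Lemma~\ref{lem:Digit} repeatedly with these parameters, to get the \emph{refined scheme $n$}, with $r_{n+1} > r_n$ digits. As the graph is good, we can take $r_{n+1}$ so large that every point of $K$ shares its first $r_n$ digits with a point identified by its first $r_{n+1}$ digits. Then apply Lemma~\ref{lem:Plant} with the same parameters to get scheme $n+1$. Here we choose $\varepsilon = \varepsilon_n$ so that $|F_m|\varepsilon_n \leq 2^{-n}\nu(C_j)$ for all $m<n$ and all sets $C_j$ produced at step $m$.

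By closeness, $H_{n+1} \subset X_{n+1} \subset X_n$. Let $X = \bigcap_n X_n$. It contains every accumulation point of every sequence $x_n \in H_n$. By (i), $X$ is uniquely ergodic, and $\ind_X(U_v,U_w) = 0$ for all distant $v,w$. As $E$ is closed and reflexive, this gives
\begin{equation}
\label{eq:Down}
(f \times f)(\EP(X)) \subset E.
\end{equation}

\emph{Planted pairs survive.} We claim that if $x,y$ are compatible configurations on one sweep of the refined scheme $n$, then
\begin{equation}
\label{eq:Survive}
\ind_X([x|_{F_n}],[y|_{F_n}]) > 0.
\end{equation}
Let $C_j$ be the set given for this pair by Lemma~\ref{lem:Plant}. By the choice of the later $\varepsilon_m$, there is $C' \subset C_j$ with $\nu(C') \geq \nu(C_j)/2 > 0$ such that $\phi_m(z,b)$ agrees with $\phi_{n+1}(z,b)$ on $F_n$ for all $m>n$, $z \in C'$ and $b \in B$. Given a finite $W$, averaging over $\nu$ gives $z$ such that $W' = \{g \in W \;|\; g^{-1}z \in C'\}$ has at least $\nu(C')|W|$ elements. Let $q = \ind_B(P,B \setminus P)$, and take $J \subset W'$ independent for $(P,B \setminus P)$ with $|J| \geq q|W'|$. For every $m>n$, the points $\phi_m(z,b)$, $b \in B$, show that $J$ is independent for our two cylinders in $H_m$. Passing to accumulation points, it is independent in $X$. So the density in \eqref{eq:Survive} is at least $q\nu(C')$.

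\emph{Minimality.} Let $u \in \lang_{W_n}(X)$. By (ii), $u$ occurs inside $F_n$ in a node or a fan value $\pi(k)$ of a tracked chain of scheme $n$. In the second case we may replace $k$ by a point identified by its first $r_{n+1}$ digits, without changing $\pi(k)$. In both cases, the corresponding configuration $x$ of the refined scheme is settled and contains $u$ inside $F_n$. Now \eqref{eq:Survive} with $y=x$, together with the uniform convergence of frequencies, shows that $[u]$ has positive measure in $X$. Thus $X$ is strictly ergodic. By Lemma~\ref{lem:Plant}(1), we have also shown that $u$ is a pattern of $\phi_{n+1}(\Omega)$.

\emph{Chains in the limit.} Let $u,u' \in \lang_{W_n}(X)$. By the last remark and (iii), there are $\omega,\omega' \in \Lambda_{n+1}$ such that, in scheme $n+1$, the concatenation of the $\psi_t(\omega,\omega')$ with $t < N_{n+1}$ leads from $[u]$ to $[u']$. These chains are tracked from then on. So the concatenation keeps its length and its fan sites $a_i$, and from scheme $m \geq n+1$ on, its configurations no longer change on $F_m$. They converge uniformly to a sequence
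\[ (x_0,\pi_1,x_1,\ldots,\pi_d,x_d) \]
of points $x_i \in X$ and continuous maps $\pi_i : K \to X$, with $x_0 \in [u]$ and $x_d \in [u']$. The point $\pi_i(k)$ has a head at $a_i$ with infinite word $k$. Hence $f(a_i^{-1}\pi_i(k)) = k$, and $f(X) = K$.

By (iv), the labels at $a_i$ of the nodes before and after the $i$th fan are the same in all these schemes. Call them $k^i$ and $l^i$; they are isolated points of $K$. Consider one of the pairs
\[ (x_{i-1},\pi_i(k^i)), \qquad (\pi_i(l^i),x_i), \qquad (\pi_i(k),\pi_i(l)), \]
where $(k,l) \in E$ is a pair of isolated points. For large $m$, the points of $K$ involved are identified by their first $r_m$ digits. The corresponding two configurations of the refined scheme $m$ are then compatible, lie on one sweep, and agree with their limits on $F_m$. By \eqref{eq:Survive}, the pair is in $\EP(X)$. Since the graph is good and $\pi_i$ is continuous, we also get
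\begin{equation}
\label{eq:Up}
(\pi_i \times \pi_i)(E) \subset \EP(X).
\end{equation}

\emph{The ranks.} If $\EP(X)^{(\beta)} = X^2$, then $E^{(\beta)} = K^2$ by \eqref{eq:Hom}, \eqref{eq:Down} and $f(X) = K$.

Conversely, suppose $E^{(\beta)} = K^2$ with $\beta \geq 3$ odd. Then $E^{(\beta-1)}$ is dense, so it contains the isolated pairs $(k^i,l^i)$. By \eqref{eq:Hom} and \eqref{eq:Up}, the transitive relation $\EP(X)^{(\beta-1)}$ contains each $(\pi_i(k^i),\pi_i(l^i))$, and hence contains $(x_0,x_d) \in [u] \times [u']$. As $n$, $u$ and $u'$ were arbitrary, this relation is dense, and $\EP(X)^{(\beta)} = X^2$.

Finally, if $E^{(1)} = K^2$, then any two settled configurations are compatible. So \eqref{eq:Survive} gives $(x_0,x_d) \in \EP(X)$ directly, and the closed relation $\EP(X)$ is all of $X^2$.
\end{proof}

\subsection{Implementation of the CPE classes}

\allgroups*

\begin{proof}
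For $\alpha = 1$, take a full shift. For $\alpha \geq 2$, by \cite[Lemma~2]{Sa19} some countable closed $K \subset [0,1]$ carries a closed symmetric reflexive relation $E$ of rank $\alpha$. Let $X$ be given by Lemma~\ref{lem:Families}, and let $x_k \in X_k$ be a point lying in no other $X_l$. Then $(x_k,x_l) \notin \EP(X)$ for $k \neq l$, so $X$ is not in class $1$. For $\beta \geq 2$, we have $(x_k,x_l) \in \EP(X)^{(\beta)}$ only if $(k,l) \in E^{(\beta)}$. Together with the formula in the lemma, this shows that $\EP(X)^{(\beta)} = X^2$ if and only if $E^{(\beta)} = K^2$.
\end{proof}

\main*

\begin{proof}
Take a good graph of rank $\alpha$ from Lemma~\ref{lem:GoodGraphs}, and apply Lemma~\ref{lem:Strictly}. Since $\alpha$ is odd, $\EP(X)^{(\alpha)} = X^2$, and no earlier stage is full.
\end{proof}

\notborel*

\begin{proof}
The entropy rank is a $\Pi^1_1$-rank on the set of CPE maps of the Cantor space \cite{We19,DaGa21}, so it is bounded below $\omega_1$ on every Borel subset \cite[Section~35.E]{Ke95}. For $G = \Z$ and $\alpha \geq 3$, the subshifts of Theorem~\ref{thm:Main} are infinite and minimal, hence homeomorphic to the Cantor space. So the rank is unbounded on both sets.
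\end{proof}

\subsection{Not every class contains a minimal system}

Here $G$ need not be amenable.

\nolimit*

\begin{proof}
Suppose $X$ is minimal and $\EP(X)^{(\lambda)} = X^2$ for a countable limit ordinal $\lambda$. Then $X^2$ is the union of the countably many closed sets $\EP(X)^{(\beta)}$ with $\beta<\lambda$ odd. By the Baire category theorem, one of them contains a nonempty open set $U \times V$. The invariant equivalence relation $R = \EP(X)^{(\beta+1)}$ then contains $U \times U$. The translates of $U$ cover $X$, so all classes of $R$ are open, and therefore $R$ is closed. Thus the process is constant from $\beta+1$ on, and it reaches $X^2$ before $\lambda$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BaGa21} S.~Barbieri and F.~Garc\'ia-Ramos. A hierarchy of topological systems with completely positive entropy. \emph{J. Anal. Math.} 143, 2021. arXiv:1803.01948.

\bibitem{Bl92} F.~Blanchard. Fully positive topological entropy and topological mixing. In \emph{Symbolic dynamics and its applications}, Contemp. Math. 135, 1992.

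\bibitem{Bl93} F.~Blanchard. A disjointness theorem involving topological entropy. \emph{Bull. Soc. Math. France} 121, 1993.

\bibitem{DaGa21} U.~B. Darji and F.~Garc\'ia-Ramos. Local entropy theory and descriptive complexity. arXiv:2107.09263.

\bibitem{DoHuZh19} T.~Downarowicz, D.~Huczek and G.~Zhang. Tilings of amenable groups. \emph{J. Reine Angew. Math.} 747, 2019. arXiv:1502.02413.

\bibitem{DoOpWiZh21} T.~Downarowicz, P.~Oprocha, M.~Wi\c{e}cek and G.~Zhang. Multiorders in amenable group actions. arXiv:2108.03211.

\bibitem{FrHu18} B.~Frej and D.~Huczek. Faces of simplices of invariant measures for actions of amenable groups. \emph{Monatsh. Math.} 185, 2018. arXiv:1603.03018.

\bibitem{GaJaSe16} S.~Gao, S.~Jackson and B.~Seward. Group colorings and Bernoulli subflows. \emph{Mem. Amer. Math. Soc.} 241, 2016.

\bibitem{GaLi24} F.~Garc\'ia-Ramos and H.~Li. Local entropy theory and applications. arXiv:2401.10012.

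\bibitem{GlThWe00} E.~Glasner, J.-P. Thouvenot and B.~Weiss. Entropy theory without a past. \emph{Ergodic Theory Dynam. Systems} 20, 2000.

\bibitem{GlWe94} E.~Glasner and B.~Weiss. Strictly ergodic, uniform positive entropy models. \emph{Bull. Soc. Math. France} 122, 1994.

\bibitem{Ke95} A.~S. Kechris. \emph{Classical descriptive set theory}. Springer, 1995.

\bibitem{KeLi07} D.~Kerr and H.~Li. Independence in topological and $C^*$-dynamics. \emph{Math. Ann.} 338, 2007.

\bibitem{KeLi13} D.~Kerr and H.~Li. Combinatorial independence and sofic entropy. \emph{Commun. Math. Stat.} 1, 2013.

\bibitem{Pa14} R.~Pavlov. A characterization of topologically completely positive entropy for shifts of finite type. \emph{Ergodic Theory Dynam. Systems} 34, 2014.

\bibitem{Sa19} V.~Salo. Entropy pair realization. arXiv:1904.01285.

\bibitem{SoYe09} B.~Song and X.~Ye. A minimal completely positive entropy non-uniformly positive entropy example. \emph{J. Difference Equ. Appl.} 15, 2009.

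\bibitem{We25} B.~Weiss. On the Jewett--Krieger theorem for amenable groups. arXiv:2501.04445.

\bibitem{We19} L.~Westrick. Topological completely positive entropy is no simpler in $\Z^2$-SFTs. arXiv:1904.11444.

\end{thebibliography}

\end{document}
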